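\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,microtype,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\shift}{shift}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mdim}{mdim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of the almost embedding theorem]
{A short proof of the almost embedding theorem for dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

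\begin{document}

\begin{abstract}
A continuous equivariant map is an \emph{almost embedding} if it is a
measure-theoretic isomorphism onto its image for every invariant measure.
Meyerovitch defined a dimension for actions of countable groups, and proved that
a system of dimension less than $d/2$ almost embeds, generically, in the shift
over $[0,1]^d$. We give a short proof by integrating the general position
inequality behind the Menger--N\"obeling theorem. We also give short proofs of
his results on the dimension of cubical shifts and on mean dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,T)$ be a dynamical system, by which we mean an action of a countable
group $\Gamma$ by homeomorphisms on a compact metric space $(X,\rho)$. We
abbreviate $T_\gamma(x)$ to $\gamma x$. How many continuous measurements, repeated
along an orbit, does it take to identify a point? A function
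$f\in C(X,[0,1]^d)$ gives a map
\[
f^\Gamma:X\to([0,1]^d)^\Gamma,\qquad f^\Gamma(x)_\gamma=f(\gamma^{-1}x),
\]
which is equivariant for the shift
$(\shift_\gamma z)_{\gamma'}=z_{\gamma^{-1}\gamma'}$. The \emph{shift
embeddability problem} asks when $f^\Gamma$ can be made injective. One can also
ask for less. The map $f^\Gamma$ is an \emph{almost embedding} if, for every $\mu$
in the set $\Prob(X,T)$ of invariant Borel probability measures, it is a
measure-theoretic isomorphism between $\mu$ and $f^\Gamma_*\mu$.

For the trivial action, the Menger--N\"obeling theorem says that a generic $f$ is
injective when $\dim X<d/2$ \cite[Theorem V.2]{HW}. For $\Z$-actions,
Lindenstrauss and Weiss \cite{LW} found an obstruction in Gromov's mean dimension
\cite{Gro}. Lindenstrauss \cite{Lin} proved a partial converse for minimal
systems, and Gutman and Tsukamoto \cite{GT} obtained the optimal constant. Then
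Dranishnikov and Levin \cite{DL} constructed a free isometric $\Z$-action that
embeds in no cubical shift, although neither mean dimension nor periodic points
stand in the way.

Meyerovitch \cite{Mey} explained all these obstructions by one invariant. For a
finite open cover $\cV$ of $X$, put
\[
\ord(\cV,x)=-1+\sum_{V\in\cV}\one_V(x),\qquad
\ord(\cV,T)=\sup_{\mu\in\Prob(X,T)}\int\ord(\cV,x)\,d\mu(x),
\]
with $\sup\emptyset=-\infty$. Writing $\cV\succeq\cU$ when $\cV$ refines $\cU$,
he defined
\[
\dim(X,T)=\sup_{\cU}\ \inf_{\cV\succeq\cU}\ \ord(\cV,T).
\]
We reprove the following results of \cite{Mey}, each in its full generality. We
regard the first as the main theorem. It supplies the sufficient condition, and
the other two supply the obstructions.

\begin{enumerate}
\item If $\dim(X,T)<d/2$, then $f^\Gamma$ is an almost embedding for a dense
$G_\delta$ set of $f\in C(X,[0,1]^d)$ \cite[Theorem 10.1]{Mey}. This is
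Theorem~\ref{thm:main} below. It gives an embedding theorem for distal systems,
and shows that the Dranishnikov--Levin example has infinite dimension.
\item The shift over $[0,1]^d$ has dimension $d$ \cite[Theorem 8.1]{Mey}, so
shift embeddable systems have finite dimension. This is Theorem~\ref{thm:cube}.
\item For amenable groups $\mdim(X,T)\le\dim(X,T)$, with equality under the
uniform Rokhlin property \cite[Theorems 9.1 and 9.2]{Mey}. These are
Theorems~\ref{thm:mdim} and~\ref{thm:urp}.
\end{enumerate}

The only earlier proof of (1) for arbitrary groups that we know of is the
original one. It converts each cover into $d$ families of disjoint closed sets by
a pointwise refinement of the Ostrand--Kolmogorov construction
(\cite[Lemma 2.5]{Mey}, after \cite{Ost,Lev}). It then shows that generic
functions separate infinitely many such families, and finally examines ergodic
self-joinings. We keep Meyerovitch's idea of testing a generic function against
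self-joinings, but need neither the families, nor the separation lemma, nor
ergodic decomposition. In their place we use the fact that an affine dependence
among points in general position in $\mathbb R^d$ involves at least $d+2$ points.

The functions to which we apply this fact are the barycentric maps from the
classical proof of the Menger--N\"obeling theorem \cite{HW}. They have long been
used in mean dimension theory \cite{Lin}. In connection with $\dim(X,T)$ they
appear in the work of Shi \cite{Shi}, who upgraded (1) to a genuine embedding for
$\Gamma=\Z$, and of Gutman and Liu \cite{GL}, who obtained generic embeddings for
free actions of amenable groups with the uniform Rokhlin property and comparison.
Those stronger conclusions, in narrower settings, are reached by perturbing the
barycentric map further, using matchings and banded matrices in \cite{Shi} and
semialgebraic geometry in \cite{GL}. Our observation is that for (1) the classical
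map already suffices.

The paper has two independent parts, which share only notation.
Sections~\ref{sec:general} and~\ref{sec:almost} contain the whole proof of (1).
In Section~\ref{sec:cuts} we prove a lemma on covers by cutting the unit interval.
It yields (2) in Section~\ref{sec:cube} and (3) in Section~\ref{sec:amenable},
without the brickwall covers, Ostrand--Kolmogorov covers and Baire category
argument used for these results in \cite{Mey}.

\section{Order of covers and general position}\label{sec:general}

In this section we fix notation and record the classical general position
argument \cite[Chapter V]{HW}, keeping track of the order at each point.

From now on a \emph{cover} is a finite indexed family $\cV=(V_1,\dots,V_r)$ of
open sets with union $X$. Deleting empty or repeated members cannot increase the
order, so allowing them does not change $\dim(X,T)$. The largest diameter of a
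member is denoted by $\mesh(\cV)$. The \emph{partition of unity of $\cV$}
consists of the functions $\phi_1,\dots,\phi_r$ obtained by dividing the
functions $\min\{1,\rho(x,X\setminus V_i)\}$ by their sum, where
$\rho(x,\emptyset)=\infty$. Thus $\phi_i(x)>0$ exactly when $x\in V_i$.

\begin{lemma}[General position]\label{lem:general}
Let $f\in C(X,[0,1]^d)$ and $\delta>0$, and let $\cV$ be a cover with
$\diam f(V)<\delta$ for all $V\in\cV$. There is $g\in C(X,[0,1]^d)$ with
$\|g-f\|_\infty\le2\delta$ such that
\[
g(x)=g(y)\ \text{ and }\ \rho(x,y)>\mesh(\cV)
\quad\Longrightarrow\quad \ord(\cV,x)+\ord(\cV,y)\ge d.
\]
\end{lemma}

\begin{proof}
Discard the empty members of $\cV$. Choose $v_1,\dots,v_r\in[0,1]^d$ one after
another, with $v_i$ within $\delta$ of a point of $f(V_i)$ and outside the affine
span of any $d$ or fewer earlier points. Then any $d+1$ or fewer of the $v_i$ are
affinely independent. Put $g=\sum_i\phi_iv_i$. Since $\|v_i-f(x)\|\le2\delta$
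whenever $\phi_i(x)>0$, we have $\|g-f\|_\infty\le2\delta$.

If $g(x)=g(y)$, then $\sum_i(\phi_i(x)-\phi_i(y))v_i=0$, and the coefficients sum
to zero. If also $\rho(x,y)>\mesh(\cV)$, then no $V_i$ contains both points, so
exactly $\ord(\cV,x)+\ord(\cV,y)+2$ coefficients are nonzero. By affine
independence this number is at least $d+2$.
\end{proof}

\section{The almost embedding theorem}\label{sec:almost}

In this section we integrate Lemma~\ref{lem:general} against a self-joining. We
will use the standard disintegration theorem \cite[(17.35)]{Kec}: if
$\pi:X\to Y$ is a continuous map of compact metric spaces, $\mu$ is a Borel
probability measure on $X$ and $\nu=\pi_*\mu$, then there is a Borel family of
probability measures $(\mu_z)_{z\in Y}$, unique up to a $\nu$-null set, such that
$\mu=\int\mu_z\,d\nu(z)$ and $\mu_z(\pi^{-1}(z))=1$ for $\nu$-almost every $z$.

\begin{theorem}\label{thm:main}
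Let $\Gamma$ be a countable group, $(X,T)$ a $\Gamma$-dynamical system and
$d\in\N$. If $\dim(X,T)<d/2$, then $f^\Gamma$ is an almost embedding for all $f$
in a dense $G_\delta$ subset $G$ of $C(X,[0,1]^d)$.
\end{theorem}

\begin{proof}
Fix $0<\theta<1$ with $\dim(X,T)<\theta d/2$. For $n\in\N$ let
\begin{align*}
D_n&=\{(x,y)\in X\times X:\rho(x,y)\ge1/n\},\\
M_n&=\{\lambda\in\Prob(X\times X,T\times T):\lambda(D_n)\ge\theta\},\\
G_n&=\Big\{f\in C(X,[0,1]^d):\int\|f(x)-f(y)\|\,d\lambda>0
\text{ for all }\lambda\in M_n\Big\}.
\end{align*}

\emph{The set $G_n$ is open.} As $D_n$ is closed, $M_n$ is weak-$*$ compact. So
for $f\in G_n$ the integrals above are bounded below by some $c>0$, and every $g$
with $\|g-f\|_\infty<c/2$ lies in $G_n$.

\emph{The set $G_n$ is dense.} Given $f$ and $\delta>0$, the definition of
$\dim(X,T)$ provides a cover $\cV$ with $\ord(\cV,T)<\theta d/2$, so fine that
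$\mesh(\cV)<1/n$ and $\diam f(V)<\delta$ for all $V\in\cV$. Take $g$ from
Lemma~\ref{lem:general}. If $g\notin G_n$, then $g(x)=g(y)$ almost everywhere for
some $\lambda\in M_n$. Both marginals of $\lambda$ are invariant, so the lemma
gives
\[
\theta d\le d\,\lambda(D_n)\le\int\big(\ord(\cV,x)+\ord(\cV,y)\big)\,d\lambda
\le2\ord(\cV,T)<\theta d,
\]
which is absurd. Hence $g\in G_n$.

By Baire's theorem, $G=\bigcap_nG_n$ is a dense $G_\delta$. For $f\in G$ and
$\lambda\in\Prob(X\times X,T\times T)$ we have
\begin{equation}\label{eq:diag}
f(x)=f(y)\ \ \lambda\text{-a.e.}\quad\Longrightarrow\quad
x=y\ \ \lambda\text{-a.e.}
\end{equation}
Otherwise, condition $\lambda$ on the invariant set $\{x\ne y\}$, which is the
increasing union of the $D_n$. Since $\theta<1$, the resulting measure lies in
some $M_n$, contradicting $f\in G_n$.

Finally, let $f\in G$ and $\mu\in\Prob(X,T)$, and disintegrate
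$\mu=\int\mu_z\,d\nu(z)$ over $\pi=f^\Gamma$. By uniqueness,
$\gamma_*\mu_z=\mu_{\gamma z}$ almost everywhere for each $\gamma$. Hence
$\lambda=\int\mu_z\times\mu_z\,d\nu(z)$ is invariant, and $f(x)=f(y)$ holds
$\lambda$-almost everywhere. By \eqref{eq:diag}, almost every $\mu_z\times\mu_z$
is carried by the diagonal, so $\mu_z$ is a point mass $\delta_{s(z)}$. The map
$s$ is measurable, $s_*\nu=\mu$, and $\pi(s(z))=z$ almost everywhere. Thus $s$ is
a measure-theoretic inverse of $\pi$.
\end{proof}

The two corollaries below are deduced as in \cite[Section 10]{Mey}. A system is
\emph{distal} if $\inf_\gamma\rho(\gamma x,\gamma y)>0$ whenever $x\ne y$.
Furstenberg proved that every nonempty distal system has an invariant probability
measure \cite[Theorem 12.3]{Fur}.

\begin{corollary}\label{cor:distal}
If $(X,T)$ is distal and $\dim(X,T)<d/2$, then $f^\Gamma$ is an embedding for a
dense $G_\delta$ set of $f\in C(X,[0,1]^d)$.
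\end{corollary}

\begin{proof}
Let $f\in G$, and suppose $f^\Gamma(x_0)=f^\Gamma(y_0)$ with $x_0\ne y_0$. The
orbit closure of $(x_0,y_0)$ is a distal system contained in
$\{(x,y):x\ne y,\ f(x)=f(y)\}$. An invariant probability measure on it violates
\eqref{eq:diag}.
\end{proof}

\begin{corollary}
Some free $\Z$-action has mean dimension zero and $\dim(X,T)=\infty$.
\end{corollary}

\begin{proof}
By \cite{DL} there is a free isometric $\Z$-action on a compact metric space that
embeds in $([0,1]^d)^\Z$ for no $d$. Isometric $\Z$-actions are distal and have
mean dimension zero, so Corollary~\ref{cor:distal} gives the claim.
\end{proof}

\section{Merging and splitting covers}\label{sec:cuts}

In this section we show that the order of covers can be added up, and can also be
shared out. Part (a) of the next lemma is \cite[Lemma 2.4]{Mey}, a pointwise form
of the subadditivity in \cite{LW}. Our proof of it is the monotone coupling of
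probability vectors, known in topology as the staircase triangulation of a
product of simplices \cite[Section II.8]{ES}. Part (b) takes over the role of
Ostrand--Kolmogorov covers. The slicing in its proof also occurs, for another
purpose, in \cite[Lemma 7.44]{ELNW}.

\begin{lemma}[Merging and splitting]\label{lem:cuts}
Let $k\in\N$.
\begin{enumerate}
\item[(a)] Any covers $\cV^1,\dots,\cV^k$ have a common refinement $\cW$ with
\[
\ord(\cW,x)\le\sum_{j=1}^k\ord(\cV^j,x)\qquad\text{for all }x\in X.
\]
\item[(b)] Any cover $\cV$ has refinements $\cW^1,\dots,\cW^k$ with
\[
\sum_{j=1}^k\ord(\cW^j,x)\le\ord(\cV,x)\qquad\text{for all }x\in X.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a cover $\cV$ with partition of unity $(\phi_i)$, consider the open intervals
\[
I_i(x)=\Big(\sum_{\ell<i}\phi_\ell(x),\ \sum_{\ell\le i}\phi_\ell(x)\Big).
\]
The interval $I_i(x)$ is nonempty exactly when $x\in V_i$. So the nonempty ones
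are the pieces into which $(0,1)$ is cut by a set $C(\cV,x)$ of exactly
$\ord(\cV,x)$ points. The endpoints are continuous in $x$, which makes the sets
defined below open.

(a) Let $I^j_i(x)$ be the intervals of $\cV^j$, and let $\cW$ consist of the sets
\[
W_{i_1,\dots,i_k}=\{x:I^1_{i_1}(x)\cap\dots\cap I^k_{i_k}(x)\ne\emptyset\}
\subseteq V^1_{i_1}\cap\dots\cap V^k_{i_k}.
\]
The members containing $x$ correspond to the pieces into which
$\bigcup_jC(\cV^j,x)$ cuts $(0,1)$. So $\cW$ is a cover and
$\ord(\cW,x)=|\bigcup_jC(\cV^j,x)|$.

(b) Let $J_j=(\frac{j-1}k,\frac jk)$, and let $\cW^j$ consist of the sets
\[
W^j_i=\{x:I_i(x)\cap J_j\ne\emptyset\}\subseteq V_i.
\]
The members containing $x$ correspond to the pieces into which $C(\cV,x)$ cuts
$J_j$. So $\cW^j$ is a cover and $\ord(\cW^j,x)=|C(\cV,x)\cap J_j|$. Now sum over
the disjoint intervals $J_j$.
\end{proof}

\section{Cubical shifts and finite orbits}\label{sec:cube}

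In this section we show that $\dim(X,T)$ obstructs shift embeddability. We start
with two direct consequences of the definition, both noted in \cite{Mey}.

\begin{proposition}\label{prop:basic}
A subsystem of $(X,T)$ has dimension at most $\dim(X,T)$. If $\Gamma_0\le\Gamma$
has finite index $k$ and its fixed point set $\Fix(\Gamma_0)$ is nonempty, then
$\dim\Fix(\Gamma_0)\le k\dim(X,T)$.
\end{proposition}

\begin{proof}
Let $Y\subseteq X$ be closed, let $\cU$ be a cover of $Y$, and let $t>\dim(X,T)$.
Extend the members of $\cU$ to open subsets of $X$, add $X\setminus Y$, and take a
refinement $\cV$ with $\ord(\cV,T)<t$. The restriction of $\cV$ to $Y$ refines
$\cU$ and has the same order at each point of $Y$. If $Y$ is invariant, its
invariant measures belong to $\Prob(X,T)$, and the first claim follows. If
$Y=\Fix(\Gamma_0)$, each $y\in Y$ has an orbit of size at most $k$. The uniform
measure on that orbit gives $\ord(\cV,y)<kt$, and the second claim follows.
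\end{proof}

The idea in the next proof of cutting different coordinates at different places
comes from the brickwall covers of \cite{Mey}. With Lemma~\ref{lem:cuts}, we only
have to cover an interval.

\begin{theorem}\label{thm:cube}
For every countable group $\Gamma$ and every $d\in\N$,
\[
\dim\big(([0,1]^d)^\Gamma,\shift\big)=d.
\]
Consequently, a system that embeds in this shift has dimension at most $d$.
\end{theorem}

\begin{proof}
The fixed points form a copy of $[0,1]^d$, whose covering dimension is $d$. By
Proposition~\ref{prop:basic}, only the upper bound remains to be proved.

Let $\cU$ be a cover of $([0,1]^d)^\Gamma$. By the Lebesgue number lemma, there
are a finite nonempty $F\subseteq\Gamma$ and $\epsilon>0$ such that a set lies in
a member of $\cU$ as soon as each coordinate $z_{\gamma,j}$, with $\gamma\in F$
and $1\le j\le d$, varies on it by less than $\epsilon$. Choose pairwise disjoint
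finite sets $A_\gamma\subset(0,1)$, $\gamma\in F$, each cutting $[0,1]$ into
intervals shorter than $\epsilon$. Enlarging these intervals slightly gives, for
each $\gamma$, a cover of $[0,1]$ with mesh less than $\epsilon$ and order at most
$\one_{O_\gamma}$, where the $O_\gamma$ are pairwise disjoint open neighborhoods
of the $A_\gamma$.

Pull the $\gamma$-th cover back by each of the coordinates
$z_{\gamma,1},\dots,z_{\gamma,d}$, and merge the resulting $d|F|$ covers by
Lemma~\ref{lem:cuts}(a). We get $\cW\succeq\cU$ such that, for every invariant
$\mu$,
\[
\int\ord(\cW,z)\,d\mu
\le\sum_{j=1}^d\sum_{\gamma\in F}\mu\{z_{\gamma,j}\in O_\gamma\}
=\sum_{j=1}^d\sum_{\gamma\in F}\mu\{z_{e,j}\in O_\gamma\}\le d.\qedhere
\]
\end{proof}

\section{Amenable groups and mean dimension}\label{sec:amenable}

In this section $\Gamma$ is amenable, and the two halves of Lemma~\ref{lem:cuts}
give the two inequalities between $\mdim(X,T)$ and $\dim(X,T)$.

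Given a finite $K\subseteq\Gamma$ and $\delta>0$, a finite set $F\subseteq\Gamma$
is \emph{$(K,\delta)$-invariant} if $|\gamma F\triangle F|<\delta|F|$ for all
$\gamma\in K$. For a cover $\cU$, put
\[
\dim(\cU)=\min_{\cV\succeq\cU}\max_{x\in X}\ord(\cV,x),\qquad
\cU^F=\bigvee_{\gamma\in F}\gamma^{-1}\cU.
\]
By the Ornstein--Weiss lemma \cite[Theorem 6.1]{LW}, the ratio $\dim(\cU^F)/|F|$
converges as $F$ becomes more and more invariant. The limit is denoted by
$\mdim(\cU,T)$, and $\mdim(X,T)=\sup_\cU\mdim(\cU,T)$.

Once Lemma~\ref{lem:cuts}(a) is available, the first inequality follows by the
argument of \cite{Mey}.

\begin{theorem}\label{thm:mdim}
Every action of a countable amenable group satisfies $\mdim(X,T)\le\dim(X,T)$.
\end{theorem}

\begin{proof}
Let $\cV\succeq\cU$ be covers, and let $\phi_1,\dots,\phi_r$ be the partition of
unity of $\cV$. It suffices to show that $\mdim(\cU,T)\le\ord(\cV,T)$. The sets
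$\{\phi_i>\frac1{2r}\}$ form a cover $\cV'\succeq\cU$. The function
$w=-1+\sum_i\one_{\{\phi_i\ge1/(2r)\}}$ is upper semicontinuous, and
$\ord(\cV',\cdot)\le w\le\ord(\cV,\cdot)$.

Let $(F_n)$ be a F\o lner sequence. Merging the covers $\gamma^{-1}\cV'$,
$\gamma\in F_n$, and taking a point $x_n$ of maximal order, we get
$\dim(\cU^{F_n})\le\sum_{\gamma\in F_n}w(\gamma x_n)$. After passing to a
subsequence, the measures
$\mu_n=|F_n|^{-1}\sum_{\gamma\in F_n}\delta_{\gamma x_n}$ converge to an invariant
measure $\mu$. By upper semicontinuity,
\[
\mdim(\cU,T)\le\limsup_n\int w\,d\mu_n\le\int w\,d\mu\le\ord(\cV,T).\qedhere
\]
\end{proof}

The \emph{uniform Rokhlin property} of Niu \cite{Niu} asks that, for every finite
$K\subseteq\Gamma$ and $\delta>0$, there be finitely many open sets $B_i$ and
$(K,\delta)$-invariant sets $S_i$ with two properties. The levels $\gamma B_i$,
over all $i$ and $\gamma\in S_i$, are pairwise disjoint, and the complement $R$ of
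their union satisfies $\sup_{\mu\in\Prob(X,T)}\mu(R)<\delta$. As in \cite{Mey}, we
spread the order of a cover over the levels of a tower. Splitting lets us do so
directly.

\begin{theorem}\label{thm:urp}
If $(X,T)$ has the uniform Rokhlin property, then $\mdim(X,T)=\dim(X,T)$.
\end{theorem}

\begin{proof}
Let $t>\mdim(X,T)$, and let $\cU$ be a cover with $r$ members. For a suitable $K$
and all sufficiently small $\delta$, every $(K,\delta)$-invariant set $S$
satisfies $\dim(\cU^S)\le t|S|$. Take $B_i$, $S_i$ and $R$ as above.

The closed set $R$ has an open neighborhood $N$ with $\mu(N)<\delta$ for all
invariant $\mu$. Indeed, if $R_n$ is the closed $1/n$-neighborhood of $R$, then
the compact sets $\{\mu\in\Prob(X,T):\mu(R_n)\ge\delta\}$ decrease and have empty
intersection, so one of them is empty.

For each $i$, apply Lemma~\ref{lem:cuts}(b) to a refinement of $\cU^{S_i}$ of
order at most $t|S_i|$. This gives covers $\cW^{i,\gamma}\succeq\cU^{S_i}$,
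$\gamma\in S_i$, with
\[
\sum_{\gamma\in S_i}\ord(\cW^{i,\gamma},x)\le t|S_i|\qquad\text{for all }x\in X.
\]
Let $\cV$ consist of the sets $U\cap N$ with $U\in\cU$, together with the sets
$\gamma(W\cap B_i)$ for all $i$, $\gamma\in S_i$ and $W\in\cW^{i,\gamma}$. This is
a cover refining $\cU$. Its order at $x$ is at most $r$ if $x\in R$, and at most
$r\one_N(x)+\ord(\cW^{i,\gamma},\gamma^{-1}x)$ if $x\in\gamma B_i$. So for every
invariant $\mu$,
\begin{align*}
\int\ord(\cV,x)\,d\mu
&\le r\mu(N)+\sum_i\int_{B_i}\sum_{\gamma\in S_i}\ord(\cW^{i,\gamma},x)\,d\mu\\
&\le r\delta+t\sum_i|S_i|\,\mu(B_i)\le r\delta+t.
\end{align*}
Letting $\delta\to0$ gives $\inf_{\cV\succeq\cU}\ord(\cV,T)\le t$. Hence
$\dim(X,T)\le\mdim(X,T)$, and Theorem~\ref{thm:mdim} gives equality.
\end{proof}

\end{document}
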